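\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\QBIL}{\mathsf{QBIL}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\bd}{\mathrm{bd}}

\title{Beth Definability and Deductive Interpolation fail\\ in Bi-intuitionistic Predicate Logic and in G\"odel Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.} Olkhovikov and Badia refuted Craig interpolation for bi-intuitionistic predicate logic and left Beth definability open. We prove that Beth definability, Craig interpolation and deductive interpolation all fail in this logic, for local and global consequence alike, and that they still fail when the prelinearity axiom is added. The counterexamples are monadic and do not use co-implication. They apply equally to every logic between the intuitionistic logic of constant domains and first-order G\"odel logic. We then classify the constant domain extensions of intermediate propositional logics: such an extension has the Beth property exactly when it has finite depth, and exactly three of them have interpolation.
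\end{quote}
\begin{quote}
{\bf Keywords.} bi-intuitionistic predicate logic, G\"odel logic, constant domains, Beth definability, interpolation
\end{quote}

\section{Introduction}

Bi-intuitionistic predicate logic $\QBIL$ extends the intuitionistic logic of constant domains $\CD$ by co-implication $\ll$, a connective that looks backwards in a Kripke model. Mints, Olkhovikov and Urquhart \cite{mou} found a valid implication with no interpolant in $\CD$. Olkhovikov and Badia \cite{ob} showed that it has none in $\QBIL$ either, and asked about the Beth definability property of $\QBIL$. Since Craig interpolation implies Beth definability, a negative answer strengthens their theorem.

Our central result, Theorem \ref{T:main}, gives this answer for a whole interval of logics. Call a frame \emph{upward linear} if any two successors of a world are comparable. These are the frames of the prelinearity axiom $(p\to q)\vee(q\to p)$.
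\begin{quote}
\emph{Beth definability, Craig interpolation and deductive interpolation fail for every consequence relation, with or without $\ll$, that lies between $\CD$ and global consequence over upward linear frames.}
\end{quote}
The interval contains the local and the global version of $\QBIL$. It also contains first-order G\"odel logic $\G$, whose interpolation problem is a long-standing one (see \cite{ab,bgg}). The implication of \cite{mou,ob} cannot yield this result, because it has an interpolant in $\G$ \cite{bgg}.

In a linear model the truth values of a unary predicate $S$ form a chain. A given value is either the supremum of the smaller ones or is separated from them by a gap. In a sufficiently homogeneous model no intuitionistic formula in $S$ can tell which is the case, and if worlds have sufficiently many different pasts then $\ll$ does not help. An auxiliary predicate that selects the smaller values does tell the two cases apart, and this refutes interpolation. To refute Beth definability we let a single predicate $R$ do two jobs: it records where the gaps are, and it makes the selections that certify the record.

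We also determine how far the failure extends. Let $\CD(L)$ be $\CD$ together with the schemes of an intermediate propositional logic $L$.
\begin{itemize}
\item $\CD(L)$ has the Beth property iff $L$ has finite depth (Theorem \ref{T:beth}).
\item $\CD(L)$ has Craig interpolation iff $L$ is classical logic, the logic of the two-element chain, or the logic of the three-element fork (Theorem \ref{T:cip}). The positive cases were known \cite{ono,bl}.
\item In the language with $\ll$, downward linear frames behave as badly as upward linear ones (Corollary \ref{C:dual}), but all three properties hold over linear frames (Theorem \ref{T:linear}).
\end{itemize}

These results conflict with two statements in the literature. First, Rauszer \cite{ra} is credited in \cite{ob} with deductive interpolation for global consequence in $\QBIL$. Theorem \ref{T:main} refutes this; it says nothing about the propositional case. Second, Khatami, Pourmahdian and Tavana \cite{kpt} assert interpolation both for $\G$ and for its extension $\G^\Delta$ by the projection $\Delta$. Theorem \ref{T:main} refutes the assertion about $\G$. The assertion about $\G^\Delta$ agrees with Theorem \ref{T:linear}, for which we claim no priority but give an independent proof.

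Intermediate predicate logics without the Beth property were found by Shreiner \cite{shr}, and the modal precedent is due to Fine \cite{fine}. For $\CD$ itself, failure of the property was announced in Olkhovikov's preprint \cite{olk}. However, the symbol implicitly defined there is a propositional letter $s$. By Kreisel's argument \cite{kr}, whenever an intuitionistic sentence $\gamma$ implicitly defines such a letter, $\gamma$ entails $s\leftrightarrow\gamma[\top/s]$. That example can therefore bear only on the projective form of the property. We do take from \cite{olk} the idea of trapping the defined symbol between the two halves of an implication that has no interpolant. The back-and-forth method is that of \cite{mou,ob}, and the proof of Theorem \ref{T:beth} starts from Kreisel's substitution.

In \S\ref{S:prel} we fix notation, in \S\ref{S:fail} we construct the counterexamples, and in \S\ref{S:stop} we prove the classification theorems and the result on linear frames. In \S\ref{S:con} we say what remains open.

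\section{Preliminaries and notation}\label{S:prel}

\subsection{The first-order language}
A signature consists of predicate letters of arity $\geq 0$ and individual constants. There is no equality. The \emph{full} language has the logical symbols $\bot,\top,\wedge,\vee,\to,\ll,\forall,\exists$, with $\neg$ and $\leftrightarrow$ defined as usual. Formulas without $\ll$ are \emph{intuitionistic}. We write $\chi[\theta/R]$ for the result of substituting $\theta$ for the predicate $R$ in $\chi$, renaming bound variables where necessary.

\subsection{Semantics}
A \emph{model} consists of a non-empty preordered set $(W,\preceq)$ of worlds, a non-empty domain $D$ in which the constants are interpreted, and an extension of each predicate at each world, increasing along $\preceq$. Elements of $D$ may occur in formulas as \emph{parameters}. The symbols $\bot,\top,\wedge,\vee,\forall,\exists$ are evaluated classically at each world, and
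\begin{align*}
w\models\chi\to\chi' &\iff \text{every $v\succeq w$ with $v\models\chi$ has $v\models\chi'$},\\
w\models\chi\ll\chi' &\iff \text{some $v\preceq w$ has $v\models\chi$ and $v\not\models\chi'$}.
\end{align*}
Truth of every sentence persists along $\preceq$. Truth of an intuitionistic sentence at $w$ depends only on the submodel \emph{generated} by $w$, which consists of the successors of $w$.

A model is \emph{upward linear} if any two successors of a world are comparable, \emph{downward linear} if any two predecessors of a world are comparable, and \emph{linear} if any two worlds are comparable. Over a class of models, \emph{local} consequence is preservation of truth at a world, and \emph{global} consequence is preservation of truth at all worlds of a model. The class of all models gives $\CD$ in the intuitionistic language, where the two notions coincide, and the two versions of $\QBIL$ in the full language.

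Let $L$ be a superintuitionistic propositional logic; we call it \emph{intermediate} if it is consistent. An \emph{$L$-model} is a model in which all intuitionistic substitution instances of members of $L$, with parameters, are true everywhere. Reducts, generated submodels and expansions by intuitionistically definable predicates of $L$-models are again $L$-models. Let $\CD(L)$ be consequence over $L$-models in the intuitionistic language. By the completeness theorem for $\CD$ \cite{go}, this is the logic axiomatized over $\CD$ by the schemes of $L$. For Dummett's logic $\LC$, axiomatized by prelinearity, $\CD(\LC)$ is the G\"odel logic $\G$ with truth values $[0,1]$ (see \cite{bpz}). Every upward linear model is an $\LC$-model.

\subsection{Interpolation and definability}
\begin{definition}
A consequence relation $\vdash$ on sentences has:
\begin{enumerate}
\item \emph{Craig interpolation} (CIP) if, whenever $\vdash\chi\to\chi'$, some sentence $\theta$ in the common signature of $\chi$ and $\chi'$ satisfies $\vdash\chi\to\theta$ and $\vdash\theta\to\chi'$;
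\item \emph{deductive interpolation} (DIP) if, whenever $\chi\vdash\chi'$, some such $\theta$ satisfies $\chi\vdash\theta$ and $\theta\vdash\chi'$;
\item the \emph{Beth definability property} (BDP) if, whenever
\[\gamma\wedge\gamma[R'/R]\vdash\forall\bar x(R(\bar x)\leftrightarrow R'(\bar x))\]
with $R'$ new, some formula $\theta(\bar x)$ in the signature of $\gamma$ without $R$ satisfies $\gamma\vdash\forall\bar x(R(\bar x)\leftrightarrow\theta(\bar x))$.
\end{enumerate}
In 3 we say that $\gamma$ defines $R$ \emph{implicitly} and that $\theta$ defines it \emph{explicitly}.
\end{definition}

\section{Definability and interpolation fail}\label{S:fail}

\subsection{The counterexamples}
Let $S,A,C,R$ be unary predicates and $Q$ a propositional letter. We use the following abbreviations, in which $x$ is not free in $\chi$:
\begin{align*}
T(p,y)&:=(C(p)\leftrightarrow C(y))\wedge A(y)\wedge R(y),\\
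J(p)&:=\exists y\,T(p,y),\\
\Low(z,p)&:=\forall y\exists x\bigl(((S(z)\to S(x))\to S(z))\wedge(T(p,y)\to S(x))\bigr),\\
\Up(z,\chi)&:=\forall x\bigl((S(z)\to S(x))\vee(S(x)\to\chi)\bigr),\\
N(z,\chi)&:=S(z)\vee(S(z)\to\chi).
\end{align*}
Informally, $\Low(z,p)$ says that each $T(p,y)$ is bounded by a value of $S$ smaller than $S(z)$, and $\Up(z,\chi)$ says that $\chi$ bounds all those smaller values. Our three sentences are:
\begin{align*}
\phi&:=\forall z\bigl(S(z)\vee\exists p(\Low(z,p)\wedge(S(z)\to J(p)))\bigr),\\
\psi&:=\forall z\bigl(\Up(z,Q)\to N(z,Q)\bigr),\\
\gamma&:=\forall z\bigl((S(z)\wedge R(z))\vee{}\\
&\qquad\quad\exists p(\Low(z,p)\wedge\Up(z,J(p))\wedge(R(z)\leftrightarrow N(z,J(p))))\bigr).
\end{align*}
The only symbol common to $\phi$ and $\psi$ is $S$.

\begin{lemma}\label{L:valid}
The sentences $\phi\to\psi$ and $\gamma\wedge\gamma[R'/R]\to\forall z(R(z)\leftrightarrow R'(z))$ are valid in $\CD$.
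\end{lemma}
\begin{proof}
We first show that, at any world $w$ of any model,
\begin{equation}\label{E:key}
\text{if $w\not\models S(z)$ and $w\models\Low(z,p)\wedge\Up(z,\chi)$, then $w\models J(p)\to\chi$.}
\end{equation}
Given $y\in D$, take the $x$ supplied by $\Low(z,p)$. Since $S(z)$ is false at $w$, so is $S(z)\to S(x)$. Hence $\Up(z,\chi)$ gives $w\models S(x)\to\chi$, and so $w\models T(p,y)\to\chi$. As $y$ was arbitrary and the domain is constant, \eqref{E:key} follows.

Suppose that $\phi$ and $\Up(z,Q)$ are true at $w$ and $S(z)$ is false there. For the $p$ supplied by $\phi$ we have $S(z)\to J(p)$ at $w$, and $J(p)\to Q$ by \eqref{E:key}. Thus $w\models N(z,Q)$. By persistence, $\phi\to\psi$ is valid.

Now let $\gamma$ and $\gamma[R'/R]$ be true at $w$. By persistence it suffices to show that $R(z)$ and $R'(z)$ agree at $w$. If $w\models S(z)$, either disjunct of $\gamma$ makes $R(z)$ true, and likewise for $R'(z)$. Otherwise the second disjuncts hold, with witnesses $p$ and $p'$. Write $J'$ for $J[R'/R]$. Applying \eqref{E:key} once to $R$ and once to $R'$ gives $w\models J(p)\leftrightarrow J'(p')$. Hence $N(z,J(p))$ and $N(z,J'(p'))$ agree at $w$, and so do $R(z)$ and $R'(z)$.
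\end{proof}

\subsection{The models}
Let $K$ be the set of real algebraic numbers that are not integers. For $n\in\mathbb Z$, \emph{layer $n$} is the interval $(n,n+1)$. For each $n\in\mathbb Z$ and each $t\in K$ in layer $n+1$, take a countably infinite family of countably infinite sets, called \emph{blocks of rank $n$ and threshold $t$}. All blocks are pairwise disjoint, and $D$ is their union. An object has the rank of its block.

Each $y\in D$ has three \emph{cells} $s_y,a_y,c_y$. Members of the same block share their $c$-cell, and otherwise all cells are distinct. A \emph{labelling} is an injection $f$ from the cells into $K$ such that, for $y$ of rank $n$, the numbers $f(s_y)$ and $f(c_y)$ lie in layer $n$ and $f(a_y)$ lies in layer $n+1$.

\begin{lemma}\label{L:base}
There is a labelling $f_0$ with values in $\mathbb Q(\sqrt2)$ such that:
\begin{enumerate}
\item if the block of $y$ has threshold $t$, then $f_0(s_y)$ is rational iff $f_0(a_y)<t$;
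\item for each block $B$ of rank $n$, the pairs $(f_0(s_y),f_0(a_y))$ with $y\in B$ are dense in $(n,n+1)\times(n+1,n+2)$;
\item the numbers $f_0(c_y)$ with $y$ of rank $n$ are dense in layer $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give each cell a target, which is a non-empty open interval with rational endpoints in the appropriate layer. Do this so that in each block every possible pair of targets is given to some $(s_y,a_y)$, and in each rank every possible target is given to some $c_y$. Enumerate $D$. For each $y$ in turn label $a_y$, then $s_y$, then $c_y$ if it has no label yet, using numbers of $\mathbb Q(\sqrt2)$ that lie in the targets and have not been used before. Take $f_0(s_y)$ from $\mathbb Q$ or from $\mathbb Q+\sqrt2$ as part 1 requires. This is possible because only finitely many numbers have been used at any stage.
\end{proof}

Let $F$ be the set of labellings that differ from $f_0$ on finitely many cells. Every $f\in F$ satisfies parts 2 and 3 of Lemma \ref{L:base}, and the members of $K$ outside its range are dense in $\mathbb R$. Fix $z_0\in D$ with $f_0(s_{z_0})$ irrational.

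\begin{definition}
Let $\Omega_1$ be the set of transcendental reals and $\Omega_2$ the set of irrational reals. For $i\in\{1,2\}$, the model $\M_i$ has domain $D$ and set of worlds $F\times\Omega_i$, ordered by
\[(f,r)\preceq(g,q)\iff q\le r\text{ and }\min(f(e),q)=\min(g(e),q)\text{ for all cells }e.\]
At the world $(f,r)$:
\begin{enumerate}
\item $S(y)$, $A(y)$, $C(y)$ are true iff $f(s_y)\ge r$, $f(a_y)\ge r$, $f(c_y)\ge r$, respectively;
\item $R(y)$ is true iff $f(s_y)\ge r$ or $f(s_y)$ is rational;
\item $Q$ is true iff $r<f_0(s_{z_0})$.
\end{enumerate}
\end{definition}

\begin{lemma}
$\M_1$ and $\M_2$ are upward linear models.
\end{lemma}
\begin{proof}
If two labellings agree after truncation at $q$, they agree after truncation at any smaller number. This gives transitivity, and reflexivity is clear. It also shows that if $(g,q)$ and $(g',q')$ are successors of one world and $q'\le q$, then $(g,q)\preceq(g',q')$.

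Let $(f,r)\preceq(g,q)$. For each cell $e$, either $f(e)$ and $g(e)$ are both $\ge q$, or $f(e)=g(e)<q$. Since $q\le r$, all the predicates are persistent.
\end{proof}

Every successor $(g,q)$ of $(f,r)$ is both above and below $(f,q)$, so these two worlds satisfy the same sentences. To evaluate an implication at $(f,r)$ we therefore need only inspect the worlds $(f,q)$ with $q\le r$.

\begin{lemma}\label{L:mark}
Let $(f,r)$ be a world of $\M_i$, let $z\in D$, and suppose that $t:=f(s_z)<r$. Say that a sentence $\chi$ with parameters \emph{marks $t$} if, for all $q\le r$ in $\Omega_i$, we have $(f,q)\models\chi$ iff $q<t$.
\begin{enumerate}
\item There is $p\in D$ such that $J(p)$ marks $t$ and $(f,r)\models\Low(z,p)$.
\item If $\chi$ marks $t$, then $(f,r)\models\Up(z,\chi)$. Moreover, for $q\le r$ in $\Omega_i$, the sentence $S(z)\to\chi$ is false at $(f,q)$ iff $t\in\Omega_i$ and $t\le q$.
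\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1). Let $t$ lie in layer $n+1$. There are infinitely many blocks of rank $n$ and threshold $t$. Choose one, $B$, on whose cells $f$ agrees with $f_0$, and let $p\in B$.

\emph{Claim.} For every $y\in D$ there is $m_y<t$ such that $(f,q)\models T(p,y)$ implies $q\le m_y$.

If $y\notin B$, take $m_y=f(c_p)<n+1$. The labels of $c_p$ and $c_y$ differ. So if $q>m_y$, some $q'<q$ in $\Omega_i$ lies strictly between them, and $C(p)\leftrightarrow C(y)$ is false at $(f,q)$. If $y\in B$ and $f(a_y)<t$, take $m_y=f(a_y)$ and use the conjunct $A(y)$. If $y\in B$ and $f(a_y)\ge t$, then $f(s_y)$ is irrational by Lemma \ref{L:base}.1; take $m_y=f(s_y)<n+1$ and use the conjunct $R(y)$. This proves the Claim.

By the Claim, $(f,q)\models J(p)$ implies $q<t$. Conversely, if $q<t$, density gives $y\in B$ with $q<f(a_y)<t$. Then $f(s_y)$ is rational, so $T(p,y)$ is true at $(f,q)$. Thus $J(p)$ marks $t$.

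Given $y\in D$, choose $x$ with $m_y<f(s_x)<t$. By the Claim, $T(p,y)\to S(x)$ is true at $(f,r)$. If $S(z)$ is false at $(f,q)$, then $q>t$, and any $q'\in\Omega_i$ strictly between $f(s_x)$ and $t$ refutes $S(z)\to S(x)$ at $(f,q)$. So $(S(z)\to S(x))\to S(z)$ is also true at $(f,r)$. This proves $\Low(z,p)$.

(Part 2). If $f(s_x)\ge t$, then $S(z)\to S(x)$ is true at $(f,r)$. If $f(s_x)<t$, then $S(x)\to\chi$ is. Finally, for $q'\le r$ in $\Omega_i$, the world $(f,q')$ makes $S(z)$ true and $\chi$ false exactly when $q'=t$.
\end{proof}

\begin{lemma}\label{L:truth}
The sentence $\phi$ is true at all worlds of $\M_1$. The sentence $\gamma$ is true at all worlds of $\M_2$, and $\psi$ is false at some world of $\M_2$.
\end{lemma}
\begin{proof}
Fix a world $(f,r)$ and $z\in D$. If $S(z)$ is true at $(f,r)$, then so is $R(z)$, and the first disjuncts of $\phi$ and $\gamma$ hold. Otherwise $t=f(s_z)<r$, and we take $p$ from Lemma \ref{L:mark}. Then $\Low(z,p)$ and $\Up(z,J(p))$ are true at $(f,r)$.

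In $\M_1$ we have $t\notin\Omega_1$, since $t$ is algebraic. So $S(z)\to J(p)$ is true at $(f,r)$, as $\phi$ requires. In $\M_2$, for $q\le r$, the sentence $N(z,J(p))$ is false at $(f,q)$ iff $t<q$ and $t$ is irrational. This is exactly when $R(z)$ is false at $(f,q)$, as $\gamma$ requires.

Finally, consider a world $(f_0,r)$ of $\M_2$ with $r>t:=f_0(s_{z_0})$. Here $Q$ marks $t$, and $t\in\Omega_2$. By Lemma \ref{L:mark}.2, $\Up(z_0,Q)$ is true and $N(z_0,Q)$ is false at this world.
\end{proof}

\subsection{Refuting the three properties}
It remains to show that formulas in $S,A,C$ cannot detect which labels belong to $\Omega_i$.

\begin{definition}
Let $(f,r)$ be a world of $\M_i$ and $(g,q)$ a world of $\M_j$, where possibly $i=j$. Let $\bar y,\bar z$ be tuples from $D$ of the same length. We say that $(f,r,\bar y)$ \emph{matches} $(g,q,\bar z)$ if:
\begin{enumerate}
\item $r$ and $q$ lie in the same layer;
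\item $y_k\mapsto z_k$ is a rank-preserving bijection, and $y_k,y_l$ share a block iff $z_k,z_l$ do; we write $e\mapsto e'$ for the induced bijection from the cells of $\bar y$ to the cells of $\bar z$;
\item for all cells $e$ of $\bar y$, we have $f(e)<r$ iff $g(e')<q$;
\item for all cells $e_1,e_2$ of $\bar y$ with $f(e_1),f(e_2)<r$, we have $f(e_1)<f(e_2)$ iff $g(e_1')<g(e_2')$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:match}
If $(f,r,\bar y)$ matches $(g,q,\bar z)$, then for every formula $\theta(\bar x)$ of the full language in the signature $\{S,A,C\}$,
\[\M_i,(f,r)\models\theta(\bar y)\iff\M_j,(g,q)\models\theta(\bar z).\]
\end{lemma}
\begin{proof}
Matching is symmetric and preserves atomic formulas. We check the back-and-forth conditions, which are those for bi-asimulations in \cite{ob}. By the definition of matching, there is an increasing bijection $h:\mathbb R\to\mathbb R$ that fixes the integers, sends $r$ to $q$, and sends $f(e)$ to $g(e')$ for each cell $e$ of $\bar y$ with $f(e)<r$.

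\emph{Claim 1.} For every $d\in D$ there is $d'\in D$ such that $(f,r,\bar y,d)$ matches $(g,q,\bar z,d')$.

If $d=y_k$, take $d'=z_k$. Otherwise $d$ contributes two or three new cells. We look for $d'$ outside $\bar z$ and of the same rank as $d$. It is to lie in the block of $z_k$ if $d$ lies in the block of $y_k$, and in a block disjoint from $\bar z$ if there is no such $k$. For any $\varepsilon>0$, the density properties of $g$ provide such a $d'$ with
\[h(f(e))<g(e')<h(f(e))+\varepsilon\]
for each new cell $e$. If $f(e)\ge r$, this gives $g(e')>q$. Since $f$ is injective, a sufficiently small $\varepsilon$ keeps the other new labels below $q$ and in the right order.

\emph{Claim 2.} For every $(f_1,r_1)\succeq(f,r)$ there is $(g_1,q_1)\succeq(g,q)$ such that $(f_1,r_1,\bar y)$ matches $(g_1,q_1,\bar z)$.

The cells with $f_1(e)<r_1$ are those with $f(e)<r_1$, and $f_1$ agrees with $f$ on them. For cells of $\bar y$, this condition is equivalent to $g(e')<h(r_1)$. Let $g_1=g$. Choose $q_1\in\Omega_j$ below $h(r_1)$ and so close to it that $[q_1,h(r_1))$ contains no integer and no $g(e')$. Then $q_1<q$, and the tuples match.

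\emph{Claim 3.} For every $(f_1,r_1)\preceq(f,r)$ there is $(g_1,q_1)\preceq(g,q)$ such that $(f_1,r_1,\bar y)$ matches $(g_1,q_1,\bar z)$.

Let $E$ be the set of cells $e$ of $\bar y$ with $f(e)\ge r$. For $e\in E$ we have $f_1(e)\ge r$, so both $g(e')$ and $h(f_1(e))$ are $\ge q$. For the other cells of $\bar y$ we have $g(e')=h(f_1(e))$. Obtain $g_1$ from $g$ by giving the cells $e'$ with $e\in E$ distinct new labels in $K$, outside the range of $g$, such that
\[h(f_1(e))<g_1(e')<h(f_1(e))+\varepsilon.\]
For small $\varepsilon$ the new labels lie in the correct layers, so $g_1\in F$. For small $\varepsilon$, moreover, $g_1$ orders the cells of $\bar z$ as $f_1$ orders those of $\bar y$, and $f_1(e)<r_1$ implies $g_1(e')<h(r_1)$. If $f_1(e)\ge r_1$, then $e\in E$, and so $g_1(e')>h(r_1)$.

Choose $q_1\in\Omega_j$ above $h(r_1)$ and so close to it that $(h(r_1),q_1]$ contains no integer and no $g_1(e')$. Then the tuples match. We have $q_1>q$, and each altered cell has both its old and its new label $\ge q$. Hence $(g_1,q_1)\preceq(g,q)$.

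The lemma follows by induction on $\theta$, using Claim 1 for the quantifiers, Claim 2 for $\to$ and Claim 3 for $\ll$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\vdash$ be a consequence relation, in the intuitionistic or the full language, that includes $\CD$ and is included in global consequence over upward linear models. Then $\vdash$ has none of BDP, CIP and DIP. This applies in particular to local and global $\QBIL$, with or without prelinearity, and to every logic between $\CD$ and $\G$.
\end{theorem}
\begin{proof}
By Lemma \ref{L:valid}, $\gamma$ defines $R$ implicitly. By Lemma \ref{L:truth}, an explicit definition would be a formula in $S,A,C$ that agrees with $R$ throughout $\M_2$. Take a block of rank $0$, with threshold $t$. By density it contains $y$ and $z$ such that $f_0(s_y)$ and $f_0(s_z)$ both exceed $f_0(c_y)$, and $f_0(a_y)<t<f_0(a_z)$. For irrational $r>2$, the triple $(f_0,r,y)$ matches $(f_0,r,z)$. But $R(y)$ is true and $R(z)$ is false at $(f_0,r)$, by Lemma \ref{L:base}.1. This contradicts Lemma \ref{L:match}, so BDP fails.

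By Lemma \ref{L:valid}, we have $\vdash\phi\to\psi$ and $\phi\vdash\psi$. Suppose that a sentence $\theta$ in the signature $\{S\}$ is an interpolant in either sense. Since $\phi$ is true throughout $\M_1$, so is $\theta$. With empty tuples, every world of $\M_2$ matches a world of $\M_1$. So $\theta$, and hence $\psi$, is true throughout $\M_2$. This contradicts Lemma \ref{L:truth}.
\end{proof}

\begin{corollary}\label{C:dual}
BDP, CIP and DIP fail for every consequence relation in the full language between local $\QBIL$ and global consequence over downward linear models.
\end{corollary}
\begin{proof}
Let $\M^d$ result from $\M$ by reversing the order and complementing every predicate. Let $\chi^d$ result from $\chi$ by exchanging $\top$ with $\bot$, $\wedge$ with $\vee$ and $\forall$ with $\exists$, and by putting $(\alpha\to\beta)^d=\beta^d\ll\alpha^d$ and $(\alpha\ll\beta)^d=\beta^d\to\alpha^d$. Both operations are involutions. By induction, $\chi^d$ is true at $w$ in $\M^d$ iff $\chi$ is false at $w$ in $\M$. So $\neg\chi^d$ is true at $w$ in $\M^d$ iff $\chi$ is true in $\M$ at all the $\M^d$-successors of $w$.

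It follows from Lemma \ref{L:valid} that $\neg\phi^d\to\neg\psi^d$ is valid and that $\neg\gamma^d$ defines $R$ implicitly in local $\QBIL$. Lemmas \ref{L:truth} and \ref{L:match} carry over to these three sentences and the downward linear models $\M_1^d,\M_2^d$. The proof of Theorem \ref{T:main} now applies.
\end{proof}

\begin{remark}
Matching tuples satisfy the same identities. Allowing equality, read as identity on $D$, in interpolants and definitions would therefore not help.
\end{remark}

\section{Where the failure stops}\label{S:stop}

\subsection{Beth definability and finite depth}
In this subsection and the next, all formulas are intuitionistic unless called classical. Put $\bd_0:=\bot$ and $\bd_{k+1}:=p_{k+1}\vee(p_{k+1}\to\bd_k)$. A logic has \emph{finite depth} if it contains some $\bd_k$. It is a standard fact that an intermediate logic not of finite depth is valid on all finite chains, and hence is included in $\LC$ (see \cite{cz}).

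\begin{theorem}\label{T:beth}
For an intermediate propositional logic $L$, the logic $\CD(L)$ has BDP iff $L$ has finite depth.
\end{theorem}
\begin{proof}
If $L$ is not of finite depth, then $L\subseteq\LC$ and Theorem \ref{T:main} applies. For the converse we show by induction on $k$ that $\CD(L)$ has BDP whenever $\bd_k\in L$, allowing $L$ to be inconsistent. For $k=0$ there are no $L$-models and nothing to prove.

Let $\bd_{k+1}\in L$, let a sentence $\delta$ define $R$ implicitly in $\CD(L)$, and let $\Sigma$ be the signature of $\delta$ without $R$. Then $\delta$ also defines $R$ implicitly in $\CD(L+\bd_k)$. By induction there is a $\Sigma$-formula $\theta(\bar x)$ that defines $R$ explicitly in that logic. Put $\tau:=\delta[\theta/R]$.

\emph{Claim 1.} In an $L$-model, $R$ agrees with $\theta$ wherever $\delta$ and $\tau$ are true.

Indeed, interpret $R'$ as $\theta$ and apply implicit definability.

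\emph{Claim 2.} If $w\preceq v$ in an $L$-model, $w\models\delta$ and $v\not\models\tau$, then $w$ and $v$ satisfy the same sentences with parameters.

Suppose that $\chi$ is true at $v$ and false at $w$. For each instance $\beta$ of $\bd_k$, the sentence $\chi\vee(\chi\to\beta)$ is true at $w$, so $\beta$ is true at $v$. Thus $v$ generates an $(L+\bd_k)$-model. In it $R$ agrees with $\theta$, so $v\models\tau$, a contradiction.

Call an $L$-model $\M$ \emph{critical} if it is generated by a world $w$ at which $\delta$ is true and $\tau$ is false. Let $W_0$ be the set of its worlds at which $\tau$ is false. By the Claims, all members of $W_0$ agree with $w$ on all sentences, and $R$ agrees with $\theta$ outside $W_0$. Let $\mathfrak A(\M)$ be the classical structure on $D$ that has the constants of $\Sigma$ and, for each $\Sigma$-formula $\sigma$, a predicate $P_\sigma$ for the extension of $\sigma$ at $w$. Let $X$ be the extension of $R$ at $w$. Note that $X\subseteq P_{\tau\to\theta}$.

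\emph{Claim 3.} A single classical formula $\rho(\bar x)$ defines $X$ in $\mathfrak A(\M)$ for all critical $\M$.

Given any $X'\subseteq P_{\tau\to\theta}$, expand $\M$ to $\M'$ by interpreting $R'$ as $X'$ on $W_0$ and as $\theta$ elsewhere. The inclusion ensures persistence. Write $\chi^\circ$ for the result of replacing both $R$ and $R'$ by $\theta$ in $\chi$. Outside $W_0$, the formulas $\chi$ and $\chi^\circ$ agree.

Define a classical formula $\chi^*$ as follows. The translation sends an atomic $\Sigma$-formula $\sigma$ to $P_\sigma$, sends $R$ to $X$ and $R'$ to $X'$, commutes with $\bot,\top,\wedge,\vee,\forall,\exists$, and has
\[(\alpha\to\beta)^*:=(\alpha^*\to\beta^*)\wedge P_{\tau\to(\alpha\to\beta)^\circ}.\]
The first conjunct accounts for successors in $W_0$, and the second for the other successors. By induction, for each $v\in W_0$, we have $\M',v\models\chi$ iff $(\mathfrak A(\M),X,X')\models\chi^*$.

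Consequently each sentence $\chi$ with parameters is true in $\M'$ either everywhere or exactly where the $\Sigma$-sentence $\tau\wedge\chi^\circ$ is true. Every instance of a member of $L$ is therefore equivalent in $\M'$ to a $\Sigma$-instance, and $\M'$ is an $L$-model. Let $\eta(X')$ be the classical sentence
\[\forall\bar x(X'(\bar x)\to P_{\tau\to\theta}(\bar x))\wedge(\delta[R'/R])^*.\]
In $\mathfrak A(\M)$ it holds for $X'=X$, and by implicit definability for no other $X'$.

By the standard translation, critical models together with the definitions of $X$ and the $P_\sigma$ are axiomatized by an equality-free classical theory $\Theta$ with two sorts, worlds and objects. We have shown that, for new constants $\bar c$,
\[\Theta,\ X(\bar c)\ \models\ \eta(X')\to X'(\bar c).\]
In the many-sorted form of Craig's theorem \cite{fef}, the interpolant uses only the sorts and symbols common to both sides. With compactness, this gives an interpolant $\rho(\bar c)$, where $\rho(\bar x)$ is in the language of $\mathfrak A(\M)$. Taking $X'=X$ shows that $\rho$ defines $X$. This proves Claim 3.

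Write negation in $\rho$ as implication to $\bot$, and let $\rho^\tau$ result by replacing $\bot$ with $\tau$ and each $P_\sigma$ with $\sigma\vee\tau$. By induction on $\rho$, this $\Sigma$-formula is true wherever $\tau$ is, and on $W_0$ in a critical model it agrees with $\rho$ in $\mathfrak A(\M)$. We claim that
\[\rho^\tau(\bar x)\wedge(\tau\to\theta(\bar x))\]
defines $R$ explicitly. Let $\delta$ be true at a world $w$ of an $L$-model. If $w\models\tau$, the formula agrees at $w$ with $\theta$, and so with $R$ by Claim 1. Otherwise $w$ generates a critical model, and the formula agrees with $R$ at $w$ by Claim 3 and the inclusion $X\subseteq P_{\tau\to\theta}$.
\end{proof}

\subsection{Interpolation over a propositional base}
Let $F_n$ be the frame consisting of a root and $n$ further points, all maximal. Maksimova \cite{mak} proved that exactly seven intermediate propositional logics have CIP. They are intuitionistic logic, the logic of weak excluded middle, $\LC$, the logic $\mathsf{BD}_2$ axiomatized by $\bd_2$, and the logics of $F_0,F_1,F_2$. The first three are included in $\LC$, so only $\mathsf{BD}_2$ needs a further counterexample.

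\begin{lemma}\label{L:bd2}
$\CD(\mathsf{BD}_2)$ lacks CIP.
\end{lemma}
\begin{proof}
Put
\begin{align*}
\phi'&:=\forall x(P(x)\vee\neg R(x))\wedge\neg\neg\exists x(R(x)\wedge S(x)),\\
\psi'&:=\forall x((P(x)\to Q_0)\vee(S(x)\to Q_1))\to(Q_0\vee\neg\neg Q_1).
\end{align*}
Suppose that $\phi'$ and the antecedent of $\psi'$ are true at $w$ and that $Q_0$ is false there. For each $x$, either $\neg R(x)$ or $P(x)$ is true at $w$, and in the second case $S(x)\to Q_1$ must be true at $w$. So $w\models\exists x(R(x)\wedge S(x))\to Q_1$, whence $w\models\neg\neg Q_1$. Thus $\phi'\to\psi'$ is valid in $\CD$.

Let $\mathcal N_2$ have domain $\omega$, a root, and one maximal world for each infinite and coinfinite $Y\subseteq\omega$. At the root, $P$ holds of the even numbers and $S$ is empty. At $Y$, the predicate $P$ holds of everything and $S$ has extension $Y$. Let $\mathcal N_1$ be the submodel consisting of the root and those $Y$ that contain an even number. Both frames validate $\bd_2$.

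Relate two worlds with tuples if the tuples satisfy the same identities and the same atomic formulas, and the worlds are both roots or both maximal. A related pair can be extended by any object on either side, since there are infinitely many objects of each relevant kind. In each model, every pattern of membership in $S$ on finitely many objects occurs at some maximal world, so successors can be matched too. By induction, the two roots satisfy the same $\{P,S\}$-sentences.

In $\mathcal N_1$ let $R$ hold of exactly the even numbers at all worlds. Then $\phi'$ is true at the root. In $\mathcal N_2$ let $Q_0$ hold exactly at the maximal worlds, and $Q_1$ exactly at those $Y$ that contain an even number. Then $\psi'$ is false at the root, because the set of odd numbers is a world. So there is no interpolant.
\end{proof}

\begin{theorem}\label{T:cip}
For an intermediate propositional logic $L$, the logic $\CD(L)$ has CIP iff $L$ is the logic of $F_0$, $F_1$ or $F_2$.
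\end{theorem}
\begin{proof}
If $\CD(L)$ has CIP, then so does $L$. Indeed, quantifiers in an interpolant of a propositional implication are vacuous, and the canonical model of $L$ with a one-element domain is an $L$-model. So $L$ is on Maksimova's list. Theorem \ref{T:main} and Lemma \ref{L:bd2} exclude its first four members.

The converse is known. If $L$ is the logic of $F_n$, then $\CD(L)$ is the logic of all models on $F_n$, by Kripke completeness for tabular $L$ \cite{shi}. It is thus the first-order logic of the finite Heyting algebra of upward closed subsets of $F_n$. By \cite{bl}, the first-order logic of a finite Heyting algebra has CIP whenever its propositional logic does. For $F_2$ the result is originally due to Ono \cite{ono}.
\end{proof}

\subsection{Linear frames with co-implication}
We return to the full language. In a linear model, $\neg(\chi\ll\chi')$ is true everywhere if $\chi'$ holds wherever $\chi$ does, and is false everywhere otherwise. In particular $\Delta\chi:=\neg(\top\ll\chi)$ expresses global truth. This ability to compare truth values is what restores interpolation.

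\begin{lemma}\label{L:embed}
Every non-empty countable chain has an embedding into $\mathbb Q$ that preserves existing suprema and infima of non-empty sets, and whose range is unbounded above (below) if the chain has no greatest (least) element.
\end{lemma}
\begin{proof}
Insert a copy of $\mathbb Q$ between any two adjacent elements, and also above the greatest element and below the least one if these exist. The inclusion has the stated properties. The result is a countable dense order without endpoints, so it is isomorphic to $\mathbb Q$.
\end{proof}

\begin{theorem}\label{T:linear}
In the full language, local and global consequence over linear models have CIP, DIP and BDP.
\end{theorem}
\begin{proof}
It suffices to prove CIP. Local and global consequence from $\chi$ to $\chi'$ amount to validity of $\chi\to\chi'$ and of $\Delta\chi\to\chi'$, respectively, which gives DIP. If $\delta$ defines $R$ implicitly, an interpolant for $\delta\wedge R(\bar c)\to(\delta[R'/R]\to R'(\bar c))$ gives an explicit definition; use $\Delta\delta$ for $\delta$ in the global case.

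Suppose that $\phi_1\to\phi_2$ has no interpolant. We shall refute it in a linear model. Let $\Sigma_i$ be the signature of $\phi_i$ and let $\Sigma_0=\Sigma_1\cap\Sigma_2$. After quantifying away unshared constants, we may assume that the three signatures have the same constants.

For $i\le2$, let $\LL_i$ be the classical language with these constants and with a predicate $\chi\le\chi'$ for each pair of $\Sigma_i$-formulas, whose arguments are their free variables. Write $\chi<\chi'$ for $\neg(\chi'\le\chi)$. A linear $\Sigma_i$-model induces an $\LL_i$-structure, with $\le$ read as inclusion of truth sets. Let $T_i$ be the theory of all these structures. Then $T_0$ is the set of $\LL_0$-consequences of each of $T_1$ and $T_2$.

In any model of $T_i$, the $\Sigma_i$-sentences with parameters, modulo equivalence, form a chain $V_i$ with bounds $\bot<\top$. In it $\wedge$ and $\vee$ are minimum and maximum, and the quantifiers give infima and suprema. The values of $a\to b$ and $a\ll b$ are $\top$ and $\bot$ if $a\le b$, and are $b$ and $a$ otherwise. All these facts are expressed by sentences of $T_i$.

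For an $\LL_0$-formula $\rho$, let $\hat\rho$ be the $\Sigma_0$-formula obtained by replacing each $\chi\le\chi'$ with $\neg(\chi\ll\chi')$. Its value is $\top$ when $\rho$ holds and $\bot$ otherwise. Hence, for each $\Sigma_0$-formula $\beta(\bar x)$, in each $V_i$ we have
\begin{equation}\label{E:sup}
\sup\{\beta(\bar d):\rho(\bar d)\}=\exists\bar x(\hat\rho\wedge\beta),\qquad
\inf\{\beta(\bar d):\rho(\bar d)\}=\forall\bar x(\hat\rho\to\beta).
\end{equation}
Here $\rho$ may have parameters. In a model of $T_1\cup T_2$, the chain $V_0$ is a common subchain of $V_1$ and $V_2$. Call $v\in V_0$ a \emph{separator} if $\phi_1\le v$ in $V_1$ and $v\le\phi_2$ in $V_2$.

\emph{Claim 1.} There are sets $U_i\supseteq T_i$ of $\LL_i$-sentences, $i=1,2$, with finitely many new constants, such that $U_1\cup U_2$ is consistent and its models have no separator.

There is a complete $\LL_0$-theory $U\supseteq T_0$ for which no $\Sigma_0$-sentence $\theta$ has both $T_1\cup U\models\phi_1\le\theta$ and $T_2\cup U\models\theta\le\phi_2$. Otherwise compactness would give finitely many $\LL_0$-sentences $\rho_j$, whose disjunction follows from $T_0$, and sentences $\theta_j$ with $T_1,\rho_j\models\phi_1\le\theta_j$ and $T_2,\rho_j\models\theta_j\le\phi_2$. Then $\bigvee_j(\hat\rho_j\wedge\theta_j)$ would be an interpolant. With $\theta$ ranging over $\Sigma_0$-sentences, put
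\begin{align*}
U_1&:=T_1\cup U\cup\{\theta<\phi_1: T_1\cup U\not\models\phi_1\le\theta\},\\
U_2&:=T_2\cup U\cup\{\phi_2<\theta: T_2\cup U\not\models\theta\le\phi_2\}.
\end{align*}
Each set is consistent by compactness, since $U$ orders the sentences $\theta$ linearly. Their union is consistent by Robinson's joint consistency theorem. In its models no sentence without parameters is a separator.

Suppose that for some $\Sigma_0$-formula $\beta$ and new constants $\bar c$ we can add $\beta(\bar c)<\phi_1$ to $U_1$ and $\phi_2\le\beta(\bar c)$ to $U_2$, keeping the union consistent. Doing so excludes all separators. Otherwise, for each $\beta$, Craig's theorem gives an $\LL_0$-formula $\rho(\bar x)$ such that $U_1\models\beta<\phi_1\to\rho$ and $U_2\models\rho\to\beta<\phi_2$. By \eqref{E:sup},
\[l:=\sup\{\beta(\bar d):\rho(\bar d)\}\quad\text{and}\quad u:=\inf\{\beta(\bar d):\neg\rho(\bar d)\}\]
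are values of sentences without parameters, and $l\le\phi_2$ and $\phi_1\le u$. Neither is a separator, so $l<\phi_1$ and $\phi_2<u$. Every value of $\beta$ is $\le l$ or $\ge u$, and so is not a separator.

\emph{Claim 2.} $U_1\cup U_2$ has a countable model in which:
\begin{itemize}
\item[(a)] every relation definable with parameters both in $\LL_1$ and in $\LL_2$ is definable with parameters in $\LL_0$;
\item[(b)] for each $\Sigma_i$-formula $\alpha(x)$ with parameters, and $a=\exists x\alpha$, the set
\[p_\alpha(x):=\{\forall\bar y(\beta(\bar y)<a\to\beta(\bar y)<\alpha(x)):\beta\text{ a $\Sigma_0$-formula}\}\]
is realized if it is finitely satisfiable; and likewise with $a=\forall x\alpha$ and the order reversed.
\end{itemize}

We use a Henkin construction with countably many new constants. At each step we add only $\LL_1$-sentences and $\LL_2$-sentences, involving finitely many constants, and keep the union consistent. The usual steps decide each sentence of either language and supply witnesses, so that the constants form a model of everything added. We interleave two further kinds of step.

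For (a), consider an $\LL_1$-formula $\rho_1(\bar x)$ and an $\LL_2$-formula $\rho_2(\bar x)$. If consistent, add $\rho_1(\bar d)$ and $\neg\rho_2(\bar d)$, or else $\neg\rho_1(\bar d)$ and $\rho_2(\bar d)$, with $\bar d$ fresh. If neither is consistent, the current theory proves $\rho_1$ and $\rho_2$ equivalent. Since it is a union of an $\LL_1$-theory and an $\LL_2$-theory, Craig's theorem gives an $\LL_0$-formula with constants that is equivalent to both. For (b), add $p_\alpha(d)$ with $d$ fresh if this is consistent. If it is not, the current theory proves that some finite part of $p_\alpha$ is not realized. This proves Claim 2.

Fix such a model. We amalgamate $V_1$ and $V_2$ into a countable chain $V$. For a downward closed $\kappa\subseteq V_0$, let $I_i^\kappa$ be the set of $v\in V_i\setminus V_0$ with $\{u\in V_0:u<v\}=\kappa$. Insert a \emph{segment} between $\kappa$ and $V_0\setminus\kappa$ as follows. If one of $I_1^\kappa,I_2^\kappa$ is empty, the segment is the other. Otherwise it is a copy of $\mathbb Q$, into which both are embedded by Lemma \ref{L:embed}. If $\phi_1\in I_1^\kappa$ and $\phi_2\in I_2^\kappa$, we translate one embedding so that $\phi_2<\phi_1$. In every other case $\phi_2<\phi_1$ already holds in $V$, because there is no separator.

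\emph{Claim 3.} The embeddings of $V_1$ and $V_2$ into $V$ preserve the suprema and infima given by the quantifiers.

By symmetry, consider $a=\exists x\alpha(x)$ in $V_1$. We may assume that this supremum is not attained. Let $\kappa=\{u\in V_0:u<a\}$.

\emph{Case 1.} Some $d$ realizes $p_\alpha$. Then all values of $\alpha$ that are $\ge\alpha(d)$ lie in $I_1^\kappa$. If $a\notin V_0$, then $a$ is their supremum in $I_1^\kappa$, hence in the segment, hence in $V$. If $a\in V_0$, they are cofinal in $I_1^\kappa$, which has no greatest element. They are then cofinal in the segment, and $a$ is the least element of $V$ above it.

\emph{Case 2.} $p_\alpha$ is not realized. By (b), there are finitely many $\Sigma_0$-formulas such that every value of $\alpha$ is bounded above by a value of one of them that is smaller than $a$. So for one of them, $\beta$, we have $a=\sup\{\beta(\bar d):\beta(\bar d)<a\}$ in $V_1$. In particular $I_1^\kappa$ has no element below $a$.

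Suppose that $b\in I_2^\kappa$. The conditions $\beta(\bar d)<a$ and $\beta(\bar d)<b$ define the same relation, which by (a) is $\LL_0$-definable. By \eqref{E:sup}, $a$ belongs to $V_0$ and is the supremum of the same values in $V_2$. Then $a<b$, so $a\in\kappa$, which is absurd. Thus $I_2^\kappa$ is empty. Every element of $V$ below $a$ is therefore bounded by a member of $\kappa$, and so is smaller than some value of $\alpha$. This proves Claim 3.

Finally, embed $V$ into $\mathbb Q$ by Lemma \ref{L:embed}. Take as worlds the irrationals between the images of $\bot$ and $\top$, with $r\preceq q$ iff $q\le r$. Keep the domain, and make an atomic sentence true at $r$ iff its value exceeds $r$. By induction, using Claim 3 and the irrationality of $r$ for the quantifiers, the same equivalence holds for all $\Sigma_1$-sentences and all $\Sigma_2$-sentences with parameters. Any world between the values of $\phi_2$ and $\phi_1$ refutes $\phi_1\to\phi_2$.
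\end{proof}

\section{Conclusion}\label{S:con}
A single construction refutes Beth definability and both forms of interpolation for $\QBIL$, for $\CD$ and for G\"odel logic. For extensions of $\CD$ by propositional schemes, Theorems \ref{T:beth} and \ref{T:cip} settle both questions completely. With co-implication, each half of linearity leaves the failure in place and the two together remove it. We have not classified all propositional extensions of $\QBIL$. Our arguments also rely on constant domains, and so do not decide interpolation for the predicate version of Dummett's logic with expanding domains.

\end{document}
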